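\documentclass[journal,twocolumn,10pt]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{On the CCZ-class of the inverse function:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inverse function $x\mapsto x^{-1}$ on $\F_{2^n}$ is the nonlinear part of the AES S-box. K\"olsch proved that for $n\geq 5$ its CCZ-class is a single EA-class, and that the permutations in this class form a single affine class. Both statements follow from the fact that $L_1(x^{-1})+L_2(x)$ is never a permutation when $L_1,L_2$ are nonzero linear mappings. We give a short, self-contained proof of this fact for all $n\geq5$. Three points of a self-orthogonal subspace show that $L_1$ or $L_2$ would have to be bijective, and one polynomial identity excludes that case. The proof uses no additive combinatorics, and it reproves the theorem of Li and Wang on which the original argument depends.
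\end{abstract}

\section{Introduction}

The S-boxes of block ciphers are vectorial Boolean functions, chosen for their resistance to differential and linear attacks. A standard choice is the inverse function $x\mapsto x^{-1}$ on $\F_{2^n}$, where $0^{-1}=0$ \cite{nyberg}. The usual measures of resistance are invariant under the following equivalence relations. Throughout, ``linear'' and ``affine'' refer to the field $\F_2$.

\begin{definition}
Let $F,G\colon\F_{2^n}\to\F_{2^n}$. We say that $F$ and $G$ are
\begin{itemize}
\item \emph{affine equivalent} if $G=A_1\circ F\circ A_2$ for affine permutations $A_1,A_2$;
\item \emph{EA-equivalent} if $G=A_1\circ F\circ A_2+A_3$ for affine permutations $A_1,A_2$ and an affine mapping $A_3$;
\item \emph{CCZ-equivalent} if some affine permutation of $\F_{2^n}^2$ carries the graph $\{(x,F(x))\colon x\in\F_{2^n}\}$ of $F$ onto the graph of $G$.
\end{itemize}
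\end{definition}

Each relation in this list implies the next. For the Gold functions, CCZ-equivalence produces more than EA-equivalence and compositional inversion do \cite{bcp}. Budaghyan, Calderini and Villa \cite[Conjecture 4.14]{bcv} conjectured that this happens neither for the other almost perfect nonlinear (APN) monomials nor for the inverse function. K\"olsch \cite{koelsch} settled the case of the inverse function, and also determined the permutations in its CCZ-class. He started from the following reduction, due to G\"olo\u{g}lu, K\"olsch, Kyureghyan and Perrin.

\begin{proposition}[\cite{gkkp}]\label{prop:reduction}
Suppose that $L_1(x^{-1})+L_2(x)$ does not permute $\F_{2^n}$ for any nonzero linear mappings $L_1,L_2$, and let $G$ be CCZ-equivalent to the inverse function. Then $G$ is EA-equivalent to the inverse function, and affine equivalent to it if $G$ is a permutation.
\end{proposition}
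\begin{proof}
Let $(x,y)\mapsto(\alpha(x)+\beta(y)+c,\ \gamma(x)+\delta(y)+d)$, with $\alpha,\beta,\gamma,\delta$ linear, be a bijection carrying the graph of the inverse function onto that of $G$. Then $\alpha(x)+\beta(x^{-1})$ is a permutation, so $\alpha=0$ or $\beta=0$. The graph of the inverse function is symmetric in $x$ and $y$, so we may take $\beta=0$. Then $\alpha$ and $\delta$ are bijective, and
\[
G(\alpha(x)+c)=\delta(x^{-1})+\gamma(x)+d
\]
is an EA-equivalence. If $G$ is a permutation, the hypothesis forces $\gamma=0$.
\end{proof}

Li and Wang \cite{liwang} showed that $x^{-1}+L(x)$ is not a permutation for $n\geq5$ and linear $L\neq0$, which covers the case that $L_1$ or $L_2$ is bijective. Large kernels were excluded in \cite{gkkp} by means of a congruence for Kloosterman sums. The only complete proof that we know of is the one in \cite{koelsch}. It takes that congruence and the theorem of Li and Wang as inputs, and has three stages. A result on sets of small doubling shows that both kernels are multiples of subfields. A covering of the field by hyperplanes shows that they have dimension one. Finally, a recursion for the coefficients of the adjoint of $L_2$ is derived and solved, and the solution is shown to violate a quartic identity.

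In this paper, all three stages are replaced by a single argument with three points (Theorem~\ref{thm:kernels}), in which the size and structure of the kernels play no role. It rests on the observation that the solutions $(a,b)$ of $L_2(a)+L_1(b)=0$ form a subspace equal to its own orthogonal complement. We then obtain the theorem of Li and Wang from one polynomial identity (Theorem~\ref{thm:bijective}). We also prove the part of the Kloosterman congruence that is needed, so no result of the papers above is assumed.

Several ideas come from earlier work. The use of the forms $\Tr$ and $Q$ below is taken from \cite{gkkp,koelsch}. Translating by a kernel element and expanding $Q$, and comparing coefficients in identities for $\Tr$ and $Q$, are both techniques used in \cite{koelsch}. The description of CCZ-equivalence through subspaces of zeros of the Walsh transform or of the difference table is due to Canteaut and Perrin \cite{cp}.

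\section{Permutations of the form $L_1(x^{-1})+L_2(x)$}

\subsection{Preliminaries}

For $x\in\F_{2^n}$, put
\[
\Tr(x)=\sum_{0\leq i<n}x^{2^i},\qquad Q(x)=\sum_{0\leq i<j<n}x^{2^i+2^j}.
\]
Indices of this kind are always read modulo $n$. Recall that $\Tr(x^2)=\Tr(x)$, and that the elements of trace $0$ are exactly those of the form $z^2+z$. The mixed terms of $Q(x+y)$ add up to $\sum_{i\neq j}x^{2^i}y^{2^j}$, so
\begin{equation}\label{eq:polar}
Q(x+y)=Q(x)+Q(y)+\Tr(x)\Tr(y)+\Tr(xy).
\end{equation}

A function $\F_{2^n}\to\F_2$ is \emph{balanced} if it takes each value $2^{n-1}$ times. The next lemma is a special case of the determination of Kloosterman sums modulo $16$ by G\"olo\u{g}lu, McGuire and Moloney. We keep their lifted sums $T$ and $S$, but replace Stickelberger's theorem with the standard device of counting by powers of a $2$-adic lift.

\begin{lemma}[\cite{gmm}]\label{lem:balanced}
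Let $n\geq5$ and $a,b\in\F_{2^n}$. If $x\mapsto\Tr(ax^{-1}+bx)$ is balanced, then $\Tr(ab)=Q(ab)=0$.
\end{lemma}
\begin{proof}
We may assume that $c=ab\neq0$. Substituting $x/b$ for $x$ shows that $f(x)=\Tr(x+cx^{-1})$ is balanced. Let $R$ be obtained from the $2$-adic integers by adjoining the group $\mu$ of $(2^n-1)$-th roots of unity. Then $R/2R=\F_{2^n}$, and $\mu$ reduces bijectively to $\F_{2^n}^*$. Let $\gamma\in\mu$ reduce to $c$. The sums
\[
T=\sum_i\gamma^{2^i},\qquad S=\sum_{i<j}\gamma^{2^i+2^j}
\]
reduce to $\Tr(c)$ and $Q(c)$, and they satisfy $T^2=T+2S$.

For $\xi\in\mu$, put $u_i=\xi^{2^i}$, $v_i=(\gamma/\xi)^{2^i}$ and $g(\xi)=\sum_i(u_i+v_i)$. If $\xi$ reduces to $x$, then $g(\xi)$ reduces to $f(x)\in\{0,1\}$, so $g(\xi)^4\equiv f(x)\pmod 8$. Hence
\[
\sum_{\xi\in\mu}g(\xi)^4\equiv2^{n-1}\equiv0\pmod8.
\]
A term in the expansion of $g(\xi)^4$ sums to zero over $\mu$ unless its exponent of $\xi$ is divisible by $2^n-1$. By uniqueness of binary expansions and $n\geq5$, the surviving terms are
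\[
6u_i^2v_i^2,\qquad 12u_i^2u_{i+1}v_{i+2},\qquad 12v_i^2v_{i+1}u_{i+2},
\]
and $24u_iu_jv_iv_j$ with $i<j$. The sum therefore equals $(2^n-1)(30T+24S)$, which is congruent to $2T$ modulo $8$. Thus $4$ divides $T$, and $2$ divides $S=(T^2-T)/2$.
\end{proof}

We equip $\F_{2^n}^2$ with the nondegenerate bilinear form
\[
\langle(a,b),(a',b')\rangle=\Tr(ab'+a'b),
\]
and write $U^\perp$ for the orthogonal complement of a subspace $U$.

\begin{proposition}\label{prop:U}
Let $n\geq5$, and let $L_1,L_2$ be linear mappings such that $F(x)=L_1(x^{-1})+L_2(x)$ permutes $\F_{2^n}$. Put
\[
U=\{(a,b)\in\F_{2^n}^2\colon L_2(a)+L_1(b)=0\}.
\]
\begin{enumerate}[label=(\roman*)]
\item We have $U=U^\perp$.
\item If $(a,b)\in U$, then $\Tr(ab)=Q(ab)=0$.
\item If $(a,b)\in U$ and $ab\neq0$, then $ab\neq1$ and $\Tr(1/(ab))=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The linear mapping $\Lambda(a,b)=L_2(a)+L_1(b)$ is surjective because $\Lambda(x,x^{-1})=F(x)$. So $U$ and $U^\perp$ both have dimension $n$. Let $(a,b)\in U^\perp$ be nonzero. The linear form $\langle(a,b),\cdot\,\rangle$ vanishes on $\ker\Lambda$, so it equals $\lambda\circ\Lambda$ for a nonzero linear form $\lambda$ on $\F_{2^n}$. Thus $\Tr(ax^{-1}+bx)=\lambda(F(x))$ is balanced, and $\Tr(ab)=Q(ab)=0$ by Lemma~\ref{lem:balanced}.

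Applying $\Tr(ab)=0$ to two elements of $U^\perp$ and to their sum shows that the two are orthogonal. Hence $U^\perp\subseteq U^{\perp\perp}=U$. The dimensions agree, so (i) and (ii) follow.

Now let $(a,b)\in U$ with $ab\neq0$. If $ab=1$, then $F(a)=0=F(0)$. If $1/(ab)=z^2+z$ for some $z$, then $x=az$ and $y=a(z+1)$ satisfy $x+y=a$ and $x^{-1}+y^{-1}=b$, so $F(x)=F(y)$. Both cases contradict the injectivity of $F$.
\end{proof}

Part (iii) is the familiar computation of the differences of the inverse function \cite{nyberg}. It corresponds to \cite[Proposition 3]{koelsch}.

\subsection{The proof of non-existence}

Suppose that $L_1(x^{-1})+L_2(x)$ is a permutation. We proceed in two steps:
\begin{itemize}
\item One of $L_1,L_2$ is bijective.
\item If one of them is bijective, the other is zero.
\end{itemize}

In the first step, parts (i) and (ii) of Proposition~\ref{prop:U} produce new elements of $U$, and three of these contradict part (iii).

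\begin{theorem}\label{thm:kernels}
Let $n\geq5$, and let $L_1,L_2$ be linear mappings such that $F(x)=L_1(x^{-1})+L_2(x)$ permutes $\F_{2^n}$. Then $L_1$ or $L_2$ is bijective.
\end{theorem}
\begin{proof}
Suppose that both kernels are nonzero. After replacing $F(x)$ by $F(cx)$ with $0\neq c\in\ker L_2$, we have $(1,0)\in U$. Every element of $\F_{2^n}$ is a square, so also $(0,t^2)\in U$ for some $t\neq0$. Part (iii), applied to $(1,t^2)$, gives $t\neq1$.

If $(a,b)\in U$, then $(a+1,b)\in U$. By (ii), $\Tr$ and $Q$ vanish at both $ab$ and $ab+b$. Therefore $\Tr(b)=0$ and, by Eq.~\eqref{eq:polar},
\[
Q(b)=\Tr\bigl(ab(ab+b)\bigr)=\Tr(ab^2).
\]
Adding the instances of this equation for $(a,b),(a',b')\in U$ and for their sum gives $\Tr(bb')=\Tr(ab'^2+a'b^2)$, that is,
\[
\bigl\langle(\sqrt a+b,\,b^2),(a',b')\bigr\rangle=0.
\]
So the mapping
\[
M(a,b)=(\sqrt a+b,\,b^2)
\]
sends $U$ into $U^\perp=U$. Since $M$ is a bijection of the finite set $\F_{2^n}^2$, its inverse preserves $U$ as well. Now
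\[
(t^2,t)\ \overset{M}{\longmapsto}\ (0,t^2)\ \overset{M}{\longmapsto}\ (t^2,t^4),
\]
so $(t^2,t)$ and $(t^2,t^4)$ lie in $U$. Adding $(0,t^2)$ to them, we see that $U$ contains the three points
\[
(t^2,t),\qquad(t^2,t+t^2),\qquad(t^2,t^2+t^4).
\]
By (iii), each of the elements
\[
\frac1{t^3},\qquad\frac1{t^3(t+1)},\qquad\frac1{t^4(t+1)^2}
\]
has trace $1$, and hence so does their sum. But the first two add up to $s=1/(t^2(t+1))$ and the third is $s^2$, so the sum has trace $0$.
\end{proof}

The second step is the theorem of Li and Wang. Our proof uses only part (ii) of Proposition~\ref{prop:U}.

\begin{theorem}[\cite{liwang}]\label{thm:bijective}
Let $n\geq5$, and let $L$ be a linear mapping such that $x^{-1}+L(x)$ permutes $\F_{2^n}$. Then $L=0$.
\end{theorem}
\begin{proof}
Here $U$ is the graph of $L$, so $\Tr(xL(x))=Q(xL(x))=0$ for all $x$. Write
\[
x_i=x^{2^i},\qquad L(x)=\sum_ic_ix_i,\qquad m_{i,j}=c_{j-i}^{2^i},
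\]
so that $(xL(x))^{2^i}=\sum_jm_{i,j}x_ix_j$. Products of distinct $x_i$ are distinct monomials of degree less than $2^n$, hence linearly independent as functions. We may therefore compare coefficients after reducing with $x_i^2=x_{i+1}$. From
\[
\Tr(xL(x))=\sum_im_{i,i}x_{i+1}+\sum_{i<j}(m_{i,j}+m_{j,i})x_ix_j
\]
we obtain $m_{i,i}=0$ and $m_{i,j}=m_{j,i}$.

For a two-element subset $e=\{i,j\}$ of $\Z/n\Z$ we can thus define $w_e=m_{i,j}x_ix_j$, and then
\[
Q(xL(x))=\sum_{i<j}\Bigl(\sum_{e\ni i}w_e\Bigr)\Bigl(\sum_{f\ni j}w_f\Bigr).
\]
In the expansion, each square $w_e^2$ occurs once. A product $w_ew_f$ with $e\neq f$ occurs three times if $e$ and $f$ meet, and four times otherwise. Since $w_{\{i,j\}}^2=w_{\{i+1,j+1\}}$, we arrive at
\begin{equation}\label{eq:identity}
\sum_{i<j}m_{i,j}x_ix_j=\sum_i\sum_{j<k}m_{i,j}m_{i,k}\,x_{i+1}x_jx_k.
\end{equation}

A term on the right involves three distinct variables unless $i+1\in\{j,k\}$. These exceptional terms reduce to
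\[
m_{i,i+1}m_{i,r}\,x_{i+2}x_r,\qquad r\neq i+1.
\]
For $1\leq d\leq n-2$, the monomial $x_2x_{d+2}$ arises from $(i,r)=(0,d+2)$ and, if $d\neq1$, from $(i,r)=(d,2)$. Its coefficients in Eq.~\eqref{eq:identity} give
\begin{align}
c_1^4&=c_1c_3,\label{eq:one}\\
c_d^4&=c_1c_{d+2}+c_1^{2^d}c_{d-2}^4\qquad(2\leq d\leq n-2).\label{eq:d}
\end{align}

Suppose that $c_1\neq0$. Then $c_3=c_1^3\neq0$ by Eq.~\eqref{eq:one}. As $n\geq5$, we may take $d=3$ in Eq.~\eqref{eq:d}, which gives $c_5=0$. Thus $m_{i,j}$ is nonzero for $j-i\equiv\pm1,\pm3$ and zero for $j-i\equiv\pm5\pmod n$. In particular $n\neq6$, so $1,3,-3$ are distinct modulo $n$. The coefficient of $x_1x_3x_{-3}$ in Eq.~\eqref{eq:identity} now yields
\[
0=m_{0,3}m_{0,-3}+m_{2,1}m_{2,-3}+m_{-4,1}m_{-4,3}.
\]
The first product is nonzero, while $m_{2,-3}=m_{-4,1}=0$. This is a contradiction.

Hence $c_1=0$, and Eq.~\eqref{eq:d} gives $c_2=\dots=c_{n-2}=0$. Finally, $c_0=m_{0,0}=0$ and $c_{n-1}^2=m_{1,0}=m_{0,1}=0$.
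\end{proof}

\begin{theorem}[\cite{koelsch}]\label{thm:noperm}
Let $n\geq5$, and let $L_1,L_2$ be linear mappings such that $F(x)=L_1(x^{-1})+L_2(x)$ permutes $\F_{2^n}$. Then $L_1=0$ or $L_2=0$.
\end{theorem}
\begin{proof}
Passing from $F(x)$ to $F(x^{-1})$ exchanges $L_1$ and $L_2$, so by Theorem~\ref{thm:kernels} we may assume that $L_1$ is bijective. Then $x^{-1}+L_1^{-1}(L_2(x))$ is a permutation, and Theorem~\ref{thm:bijective} gives $L_2=0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:noperm} fails for $n=3$ and $n=4$, see \cite{liwang} and \cite[Remark 1]{koelsch}. In these dimensions the value $d=3$ lies outside the range of Eq.~\eqref{eq:d}.
\end{remark}

Combining Theorem~\ref{thm:noperm} with Proposition~\ref{prop:reduction}, we recover K\"olsch's theorem in full.

\begin{theorem}[Main result, \cite{koelsch}]
Let $n\geq5$. A function on $\F_{2^n}$ is CCZ-equivalent to the inverse function if and only if it is EA-equivalent to it. A permutation of $\F_{2^n}$ is CCZ-equivalent to the inverse function if and only if it is affine equivalent to it.
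\end{theorem}

\section{Conclusion and further questions}

A permutation $L_1(x^{-1})+L_2(x)$ imposes two kinds of conditions. Injectivity restricts the points of $U$, and balancedness of the components restricts the points of $U^\perp$. The equality $U=U^\perp$ lets us apply both kinds to the same points, and this makes an analysis of the kernels unnecessary.

For other monomials the subspace $U$ can be defined in the same way, but we see no reason for it to equal $U^\perp$. It would be interesting to know whether divisibility of the Walsh spectrum forces another relation between the two spaces that is strong enough for the remaining cases of the conjecture in \cite{bcv}. Our argument is specific to characteristic $2$, and does not address the question in characteristic $3$ raised in \cite{koelsch}.

\begin{thebibliography}{9}

\bibitem{bcv}
L.~Budaghyan, M.~Calderini, and I.~Villa, ``On relations between CCZ- and EA-equivalences,'' \emph{Cryptogr. Commun.}, vol.~12, pp.~85--100, 2020.

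\bibitem{bcp}
L.~Budaghyan, C.~Carlet, and A.~Pott, ``New classes of almost bent and almost perfect nonlinear polynomials,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~3, pp.~1141--1152, 2006.

\bibitem{cp}
A.~Canteaut and L.~Perrin, ``On CCZ-equivalence, extended-affine equivalence, and function twisting,'' \emph{Finite Fields Appl.}, vol.~56, pp.~209--246, 2019.

\bibitem{gkkp}
F.~G\"olo\u{g}lu, L.~K\"olsch, G.~Kyureghyan, and L.~Perrin, ``On subspaces of Kloosterman zeros and permutations of the form $L_1(x^{-1})+L_2(x)$,'' in \emph{Arithmetic of Finite Fields (WAIFI 2020)}, Springer. arXiv:2003.14068.

\bibitem{gmm}
F.~G\"olo\u{g}lu, G.~McGuire, and R.~Moloney, ``Binary Kloosterman sums using Stickelberger's theorem and the Gross--Koblitz formula,'' \emph{Acta Arith.}, vol.~148, 2011. arXiv:1005.4548.

\bibitem{koelsch}
L.~K\"olsch, ``On CCZ-equivalence of the inverse function,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~7, 2021. arXiv:2008.08398.

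\bibitem{liwang}
Y.~Li and M.~Wang, ``Permutation polynomials EA-equivalent to the inverse function over $GF(2^n)$,'' \emph{Cryptogr. Commun.}, vol.~3, 2011. Cryptology ePrint Archive, Paper 2010/573.

\bibitem{nyberg}
K.~Nyberg, ``Differentially uniform mappings for cryptography,'' in \emph{Advances in Cryptology -- EUROCRYPT '93}, LNCS vol.~765, Springer, 1994, pp.~55--64.

\end{thebibliography}
\end{document}
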